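# Dynamic response of an ensemble of mesoscopic rings and thermodynamics at constant particle number beyond quadratic order

Claude

*Autonomous unpublished manuscript*

## Abstract

For a single mesoscopic ring at zero temperature and constant particle number, the static limit of the non-linear response to a flux is given by the flux derivatives of the persistent current. We determine what becomes of this identity when the response is averaged over the disorder *before* the frequency is sent to zero. We consider tight-binding rings with Gaussian site disorder, generic hopping amplitudes and generic flux. With one transverse channel the identity survives to all orders. With two or more channels it holds for the linear and quadratic response, but *fails at cubic order*. The average cubic response tends to the thermodynamic derivative plus a positive multiple of a universal function of the frequency ratios, which we give in closed form. At every higher odd order $n$ the average response diverges as $\omega^{3-n}$, again with a universal frequency dependence. Nevertheless, for a flux sweep of finite amplitude the mean difference between the dynamic and the thermodynamic current vanishes at least linearly with the sweep rate. The proofs use no random-matrix hypothesis and hold for any non-zero strength of the disorder.

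# I. INTRODUCTION

The persistent current of a normal metal ring [1] is an equilibrium property, but it is often probed by applying a time-dependent flux to a large number of rings [2]. The relation between dynamic and thermodynamic response has therefore been studied for a long time [3,4]. Fricke and Kopietz [5] showed that, for a given realization of the disorder and at constant particle number, the two agree in linear and quadratic order. They conjectured that the agreement extends to all orders. The all-order statement is now known as the generalized Kohn formula. Watanabe and Oshikawa [6] obtained it from the adiabatic theorem, including interactions, and it was verified by perturbation theory up to third order in Ref. [7]; see also Ref. [8].

These results concern a fixed Hamiltonian, driven at frequencies far below its excitation gap. At any non-zero frequency, however, a large ensemble can contain rings whose gap is smaller than the frequency. In this work we calculate the contribution of these rings.

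We consider $N$ spinless electrons at zero temperature on a ring of $L\ge4$ slices with $M$ sites each, and write $V=LM$. The single-particle Hamiltonian acts on $M$-component amplitudes $\psi_x=\psi_{x+L}$ as

$$(H\psi)_x=(h_x+U_x)\psi_x+e^{2\pi i\varphi/L}T_x\psi_{x+1}+e^{-2\pi i\varphi/L}T_{x-1}^{T}\psi_{x-1}\ . \tag{1}$$

Here $\varphi=\phi/\phi_0$ is the dimensionless flux. The hopping matrices $h_x$ and $T_x$ are real and non-random, $h_x$ is symmetric with zero diagonal, and $T_x$ is invertible. The $U_x$ are diagonal. Their entries form a vector $U=(U_r)$ of $V$ independent Gaussian variables with zero mean and a common, arbitrary variance. An overbar denotes the average over $U$.

Let $\epsilon_1\le\dots\le\epsilon_V$ be the levels, $\psi_\alpha$ the eigenvectors, and $P$ the projector on the lowest $N$ of them. We set $\hbar=1$, drop a factor $c/\phi_0$ from all currents, and denote flux derivatives by primes or by a superscript $(n)$. The equilibrium current is

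$$I(\varphi)=-\mathrm{Tr}(H'P)\ . \tag{2}$$

For a time-dependent flux we let $P$ evolve from its equilibrium value, which gives the dynamic current

$$I_{dy}(t)=-\mathrm{Tr}\,[H'(\varphi(t))P_{dy}(t)]\ ,\qquad i\partial_tP_{dy}=[H(\varphi(t)),P_{dy}]\ . \tag{3}$$

For $\varphi(t)=\varphi+\sum_{j=1}^na_je^{-i\omega_jt}$, the response function $K_n(\omega_1,\dots,\omega_n)$ is the coefficient of $\prod_ja_je^{-i\omega_jt}$ in $I_{dy}$. By the static limit we mean

$$\omega_j=\eta z_j\ ,\qquad \mathrm{Im}\,z_j>0\ ,\qquad \eta\to0^+\ , \tag{4}$$

with arbitrary fixed $z_j$. Thus the whole protocol, including its switching, is slowed down. (Removing the switching rate at fixed real frequency is a different limit, with its own singularities [9].) The single-ring identity of Refs. [5–8] reads

$$\lim_{\eta\to0}K_n=I^{(n)}(\varphi)\qquad\text{if }\epsilon_{N+1}>\epsilon_N\ . \tag{5}$$

To state our results we introduce the gap at the Fermi level and the distance to the neighbouring levels,

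$$g=\epsilon_{N+1}-\epsilon_N\ ,\qquad \tilde g=\min(1,\ \epsilon_N-\epsilon_{N-1},\ \epsilon_{N+2}-\epsilon_{N+1})\ , \tag{6}$$

where non-existent levels are omitted. If $Q$ projects on $\psi_N$ and $\psi_{N+1}$, we can write

$$QH'Q=\text{const}\cdot Q+v\Pi\ ,\qquad p=\langle\psi_N|\Pi|\psi_N\rangle\ , \tag{7}$$

with $v\ge0$ and a projector $\Pi$ of rank one. The model will enter the corrections to Eq.5 only through the numbers

$$C_m(\varphi)=\lim_{s\to0}\frac{3}{s^3}\,\overline{v^m\,\Theta(s-g)}\ , \tag{8}$$

where $\Theta$ is the step function. Finally, let $\mathbf d(\psi)=(|\psi_r|^2)_r$ be the density profile of a state. We call a flux *regular* if there is no $U$ for which $g=0$ and two orthonormal eigenvectors of energy $\epsilon_N$ have the same density profile.

Let $\mathcal J$ be a compact interval of regular fluxes. For $\varphi\in\mathcal J$ the limits in Eq.8 exist, and our main results are the following.

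(a) The average current is three times differentiable, and

$$\lim_{\eta\to0}\overline{K_n}=\frac{\partial^n\overline I}{\partial\varphi^n}\qquad\text{for }n=1,2\ . \tag{9}$$

(b) At cubic order there is an additional term,

$$\lim_{\eta\to0}\overline{K_3}=\frac{\partial^3\overline I}{\partial\varphi^3}+C_4\,W_3(z_1,z_2,z_3)\ . \tag{10}$$

With $\omega_{ij}=\omega_i+\omega_j$, $\Omega=\sum_j\omega_j$, and the principal branch of the logarithm,

$$W_3=\frac15+\frac{\sum_{i<j}\omega_{ij}^4\ln\omega_{ij}-\sum_i\omega_i^4\ln\omega_i-\Omega^4\ln\Omega}{15\,\omega_1\omega_2\omega_3\Omega}+\frac{4\left[\Omega^3\ln\Omega-\sum_i\omega_i^3\ln\omega_i\right]}{15\,\omega_{12}\omega_{13}\omega_{23}}\ . \tag{11}$$

This is a non-constant function of the frequency ratios. For $n\ge4$ we have, with some $\kappa>0$,

$$\overline{K_n}=\eta^{3-n}\left[C_{n+1}W_n(z_1,\dots,z_n)+O(\eta^\kappa)\right]\ . \tag{12}$$

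The function $W_n$ vanishes for even $n$. For odd $n$ it is given by Eq.40 and is non-zero for almost all frequencies.

(c) Let $\varphi(t)=f(\eta t)$, where $f$ is smooth, takes values in $\mathcal J$, and is constant for negative arguments. Then

$$\overline{\left|I_{dy}(t)-I(\varphi(t))\right|}=O(\eta)\qquad\text{uniformly for }0\le \eta t\le1\ . \tag{13}$$

(d) For $M=1$ and $2\varphi\notin\mathbb Z$, Eq.9 holds for all $n$. For $M\ge2$ and $3\le N\le V-3$, let the hopping amplitudes lie outside the zero set of a certain non-zero polynomial. Then all but finitely many fluxes per period are regular and have $C_m>0$ for all $m$.

Hence, for multichannel ensembles, the first discrepancy appears exactly one order beyond the calculation of Ref. [5].

It is an old idea that rare pairs of close levels control low-energy averages. It underlies the theory of small metal grains [10], Wilkinson's theory of Landau-Zener dissipation [11], and the tails of the level curvature distribution [12]. The function $W_3$ is also known in another context. Up to normalization it is the longitudinal cubic response of three-dimensional massless Dirac fermions, calculated by Cheng, Sipe and Wu [13]. To our knowledge, its role as the exact correction to the averaged Kohn formula is new, as are the statements (a)–(d). The divergence in Eq.12 occurs at fixed size, and should be distinguished from the growth of non-linear Drude weights with the length of clean interacting chains [14].

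Throughout, $c$ and $C$ denote positive constants. They may depend on the model, on $n$, $z_j$, $f$ and $\mathcal J$, but not on $U$, $\varphi\in\mathcal J$ or $\eta\le1$.

# II. THE DYNAMIC CURRENT OF A SINGLE RING

In order to average, we need a version of Eq.5 with error bounds that remain valid when the gap closes.

### A. Response to all orders

For $S\subset\{1,\dots,n\}$, let $\omega_S=\sum_{j\in S}\omega_j$, and let $P_S$ be the coefficient of $\prod_{j\in S}a_je^{-i\omega_jt}$ in $P_{dy}$. In particular $P_\emptyset=P$. If exactly one of the levels $\alpha,\beta$ is occupied, we use the equation of motion,

$$(P_S)_{\alpha\beta}=\frac{1}{\omega_S-\epsilon_\alpha+\epsilon_\beta}\sum_{\emptyset\ne A\subset S}\big[H^{(|A|)},P_{S\setminus A}\big]_{\alpha\beta}\ . \tag{14}$$

For the other matrix elements we use $P_{dy}^2=P_{dy}$ instead, as is customary in density matrix perturbation theory [15]:

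$$(P_S)_{\alpha\beta}=\mp\sum_{\emptyset\ne A\subsetneq S}(P_AP_{S\setminus A})_{\alpha\beta}\ . \tag{15}$$

The upper sign applies if both levels are occupied, and the lower sign if both are empty. The response function is

$$K_n=-\sum_{A\subset\{1,\dots,n\}}\mathrm{Tr}\big[H^{(|A|+1)}P_{\{1,\dots,n\}\setminus A}\big]\ . \tag{16}$$

The derivatives of $H$ do not depend on $U$, and $|\omega_S\pm x|\ge c(\eta+x)$ for $x\ge0$. Induction in $|S|$ therefore gives

$$\|P_S\|\le C\xi^{-|S|}\ ,\qquad |K_n|\le C\xi^{-n}\ ,\qquad \xi=\min(1,\eta+g)\ . \tag{17}$$

The static projector $P(\varphi+\sum_j a_j)$ is idempotent and commutes with the Hamiltonian. Its coefficients thus obey the same recursion with all frequencies set to zero, which reproduces Eq.5.

Put $\hat g=\min(1,g)$. For $\sum_j|\omega_j|\le g/2$ the recursion shows that $K_n$ is analytic in the frequencies and bounded by $C\hat g^{-n}$. We use Cauchy's estimate when $\sum_j|\omega_j|\le g/4$, and Eq.17 otherwise, to obtain

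$$|K_n-I^{(n)}|\le C\eta\,\hat g^{-n-1}\ . \tag{18}$$

### B. Reduction to two levels

Let $\tilde P_S$ solve the same recursion within the range of $Q$, with $H'$ replaced by $v\Pi$, all higher derivatives set to zero, and $\tilde P_\emptyset=|\psi_N\rangle\langle\psi_N|$. We claim that for $S\ne\emptyset$ and $\xi\le\tilde g$,

$$\|P_S-\tilde P_S\|\le C\xi^{1-|S|}/\tilde g\ . \tag{19}$$

This follows again by induction. If $\{\alpha,\beta\}\ne\{N,N+1\}$, the denominator in Eq.14 has modulus at least $c\tilde g$, and the numerator is $O(\xi^{1-|S|})$. If $\{\alpha,\beta\}=\{N,N+1\}$, the terms with $|A|\ge2$ contribute $O(\xi^{1-|S|})$. Those with $|A|=1$ reproduce the two-level recursion, up to the error of the preceding order times $C/\xi$. Eq.15 then gives the bound for the remaining matrix elements.

Now consider a two-level system with gap $g$ and perturbation $\Pi\sum_ja_je^{-i\omega_jt}$. Let $r_n(\omega;g,p)$ be the $n$-th order response of $\langle\Pi\rangle$. Since $\mathrm{Tr}\,\tilde P_S=0$ for $S\ne\emptyset$, Eqs.16, 17 and 19 imply

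$$\left|K_n+v^{n+1}r_n(\omega;g,p)\right|\le C\xi^{-n}\min(1,\xi/\tilde g)\ . \tag{20}$$

This holds also for $\eta=0$.

The function $r_n$ is a polynomial in $p$ of degree at most $n+1$, see Eq.37. By the recursion it is homogeneous of degree $-n$ in $(\omega,g)$, and for all $g>0$

$$|r_n|+g|\partial_gr_n|\le C(\eta+g)^{-n}\ ,\qquad |r_n(\omega;g,p)-r_n(0;g,p)|\le C\eta g^{-n-1}\ . \tag{21}$$

The same bounds then hold for its coefficients as a polynomial in $p$.

With $\zeta=1-2p$, the static response is $r_n(0)=-\frac12\partial_a^{n+1}\sqrt{g^2+2g\zeta a+a^2}$ at $a=0$. In particular,

$$r_2(0)=\frac{3\zeta(1-\zeta^2)}{2g^2}\ ,\qquad r_3(0)=\frac{3(1-\zeta^2)(1-5\zeta^2)}{2g^3}\ . \tag{22}$$

# III. STATISTICS OF SMALL GAPS

We now show that there is an exponent $0<\kappa<\frac12$ such that, for integers $0\le k\le m$ and uniformly in $\varphi\in\mathcal J$ and $0<s\le1$,

$$\overline{v^mp^k\,\Theta(s-g)}=\frac{C_m\,s^3}{3(k+1)}+O(s^{3+\kappa})\ , \tag{23}$$

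$$\mathrm{Prob}\,(g\le s,\ \tilde g\le\sqrt s\,)=O(s^{3+\kappa})\ . \tag{24}$$

The power $s^3$ is the one expected from the counting argument of von Neumann and Wigner [16]. It requires proof here, because only the diagonal of $H$ is random.

We use some standard facts about semialgebraic sets, i.e. sets defined by finitely many polynomial equations and inequalities [17,18]. Such sets are finite unions of smooth manifolds, and their projections are again semialgebraic. The ordered eigenvalues are continuous semialgebraic functions of $U$ and $e^{2\pi i\varphi/L}$. In addition we need three estimates.

(i) A continuous semialgebraic function on a closed semialgebraic set is bounded by $C(1+|x|)^\ell$ for some $\ell$ (Ref. [17], Proposition 2.6.2).

(ii) If $f_1,f_2$ are two such functions and $f_2$ vanishes wherever $f_1$ does, then $|f_2|^j\le C(1+|x|)^\ell|f_1|$ for some positive integers $j,\ell$ (Ref. [17], Theorem 2.6.6, together with (i)).

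(iii) The part of a semialgebraic set of dimension at most $k$ that lies in a ball of radius $R$ can be covered by $C(R/\delta)^k$ balls of radius $\delta\le R$. The constant depends only on the number of variables and on the number and degrees of the defining polynomials (Ref. [18], Chapter 5). In particular, the $k$-dimensional area of this part is at most $CR^k$.

It suffices to consider small $s$. We put $R=\ln(1/s)$, and write $X\lesssim Y$ if $X\le CR^\ell Y$ for some fixed $\ell$. Realizations with $|U|>R-2$ have probability $O(s^4)$, so they may be kept or discarded as convenient.

### A. The set of degeneracies

For orthonormal $\psi,\chi$ consider the function

$$|\mathbf d(\psi)-\mathbf d(\chi)|+|(H-\epsilon_N)\psi|+|(H-\epsilon_N)\chi|+g\ .$$

By regularity it has no zeros for $\varphi\in\mathcal J$. Applying (i) to its inverse, we find a number $b$ with $1/b\lesssim1$ such that

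$$|\mathbf d(\psi)-\mathbf d(\chi)|\ge b \tag{25}$$

whenever $g\le s$, $|U|\le R+2$, and $\psi,\chi$ are orthonormal vectors in the range of $Q$.

Let $\Sigma=\{U:g=0\}$ at the given flux. We first show that a small gap occurs only close to $\Sigma$:

$$\mathrm{dist}(U,\Sigma)\le s'\equiv 2s/b\qquad\text{if } g(U)\le s,\ |U|\le R\ . \tag{26}$$

Let $U'$ minimize $g(U')+\frac b2|U'-U|$. Then $g(U')\le s$ and $|U'-U|\le s'$. Suppose that $g(U')>0$, and move $U'$ in the direction of $\mathbf d(\psi_N)-\mathbf d(\psi_{N+1})$. By first order perturbation theory and Eq.25, the gap decreases at a rate of at least $b$. A degeneracy of $\epsilon_N$ with lower levels, or of $\epsilon_{N+1}$ with higher ones, can only increase this rate. This contradicts minimality, so $U'\in\Sigma$.

Next consider a level $\epsilon_N=\epsilon_{N+1}$ of multiplicity at least three, and choose a three-dimensional subspace of its eigenspace. The traceless part of the restriction of $\delta U$ to this subspace defines a linear map into an eight-dimensional space. This map has rank at least seven. Otherwise the orthogonal complement of its range would have dimension at least two. As the determinant is an odd function on this complement, it would contain a matrix $X\neq0$ with $\det X=0$. Such an $X$ is a multiple of $\psi\psi^\dagger-\chi\chi^\dagger$ with orthonormal $\psi,\chi$. Its orthogonality to all $\delta U$ means $\mathbf d(\psi)=\mathbf d(\chi)$, which regularity excludes.

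Along a manifold on which the multiplicity is constant, tangent vectors lie in the kernel of this map. Hence $\{U:g=\tilde g=0\}$ has dimension at most $V-7$. The union $\Sigma_3$ of these sets over $\varphi\in\mathcal J$ is closed, semialgebraic, and of dimension at most $V-6$.

Call a point $U_0\in\Sigma$ with $|U_0|\le R+1$ *exceptional* if $\tilde g(U_0)\le2\sqrt s$. We apply (ii) to $f_1=g+\tilde g$ and $f_2=\min(1,\mathrm{dist}(U,\Sigma_3))$. For small $s$, it shows that all exceptional points lie within $\delta=s^{1/(3j)}$ of $\Sigma_3$. Now use (iii) twice: first cover $\Sigma_3$ by balls of radius $\delta$, and then cover the part of $\Sigma$ in each doubled ball by balls of radius $s'$. For the volume of the $s'$-neighbourhood of the exceptional points, and for their $(V-3)$-dimensional area, this gives

$$\text{volume}\lesssim\delta^{6-V}(\delta/s')^{V-3}s'^{\,V}\lesssim s^{3+1/j}\ ,\qquad \text{area}\lesssim s^{1/j}\ . \tag{27}$$

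Since $\tilde g$ is Lipschitz continuous in $U$, Eqs.26 and 27 prove Eq.24 for any $\kappa<\min(1/j,1/2)$.

### B. Distribution of the gap and the matrix elements

Let $U_0\in\Sigma$ be non-exceptional. In a complex ball of radius $c\sqrt s$ around $U_0$ the projector $Q$ is analytic. Its range has a bounded analytic basis which is orthonormal for real $U$ [19]. In this basis we write the traceless parts of $QHQ$ and $QH'Q$ as $\frac12\mathbf B\cdot\boldsymbol\sigma$ and $\frac12\mathbf v\cdot\boldsymbol\sigma$, where $\boldsymbol\sigma$ are the Pauli matrices. Then $g=|\mathbf B|$, $v=|\mathbf v|$, and $2vp=v-\mathbf v\cdot\mathbf B/|\mathbf B|$.

Because $\mathbf B=O(\sqrt s)$ and $\mathbf v=O(1)$ in the ball, Cauchy's estimate yields

$$\mathbf B(U_0+y)=Dy+O(|y|^2/\sqrt s)\ ,\qquad \mathbf v(U_0+y)=\mathbf v(U_0)+O(|y|/\sqrt s)\ , \tag{28}$$

with a $3\times V$ matrix $D$. For a unit vector $\mathbf e$ we have $D^T\mathbf e=\mathbf d(\psi)-\mathbf d(\chi)$, where $\psi,\chi$ are the eigenvectors of $\mathbf e\cdot\boldsymbol\sigma$. By Eq.25 the three singular values of $D$ are at least $b$. Near $U_0$, therefore, $\Sigma$ is a manifold of codimension three with curvature $\lesssim s^{-1/2}$.

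Let $y$ be normal to $\Sigma$ at $U_0$, with $|y|\le s'$. By Eq.28, every $U_1\in\Sigma$ within $2s'$ of $U_0$ satisfies

$$|y\cdot(U_1-U_0)|\lesssim\sqrt s\,|U_1-U_0|^2\ .$$

Hence $U_0$ is the unique point of $\Sigma$ nearest to $U_0+y$. By Eq.26, the pairs $(U_0,y)$ are then one-to-one coordinates on a set that contains all realizations with $g\le s$, apart from the negligible ones already estimated.

We now make four replacements, each of which changes the average in Eq.23 by an amount $\lesssim s^{3+1/2}$:

- The Jacobian of these coordinates is replaced by unity, using the bound on the curvature.
- The Gaussian density $\rho(U)$ is replaced by $\rho(U_0)$, using $|\nabla\ln\rho|\le CR$.
- The condition $|\mathbf B|\le s$ is replaced by $|Dy|\le s$, using $|\mathbf B-Dy|\lesssim\sqrt s\,|Dy|$.
- The function $v^{m-k}(vp)^k$ is evaluated with $\mathbf v(U_0)$ and $\mathbf B=Dy$. It is Lipschitz continuous in $\mathbf v$ and $\mathbf B/|\mathbf B|$.

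After these replacements $\mathbf B$ is uniformly distributed in a ball of radius $s$. Consequently $p$ is uniformly distributed in $[0,1]$, and we obtain Eq.23 with

$$C_m=4\pi\int_{\Sigma\cap\{\tilde g>0\}}dS\ \frac{\rho\,v^m}{\sqrt{\det DD^T}}\ . \tag{29}$$

In this integral we have restored the exceptional points, which contribute $\lesssim s^{1/j}$ by Eq.27. We have also restored the region $|U_0|>R$. There the area and $(\det DD^T)^{-1/2}$ grow only polynomially, by (iii) and (i), so the Gaussian factor makes its contribution $O(s)$.

# IV. THE AVERAGE DYNAMIC CURRENT AND ITS RELATION TO THE AVERAGE EQUILIBRIUM CURRENT

### A. Linear and quadratic response

By Eq.23, $\overline{\hat g^{-n}}$ is finite for $n\le2$. Eqs.5 and 17 and dominated convergence then give $\overline{K_n}\to\overline{I^{(n)}}$.

It remains to exchange the derivatives with the average. Let $\theta(x)$ be a smooth function which is zero for $x\le\frac12$ and unity for $x\ge1$, and put

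$$Y_n(s)=\overline{\theta(g/s)I^{(n)}}\ .$$

The integrand is Lipschitz continuous in $\varphi$, uniformly in $U$. At given $\varphi$ it is differentiable for almost all $U$, because the discriminant of $H$ is a non-zero polynomial in $U$. Using $g'=v\zeta$, we find

$$\frac{\partial Y_n}{\partial\varphi}=Y_{n+1}+\frac1s\,\overline{\dot\theta(g/s)\,v\zeta\,I^{(n)}}\ , \tag{30}$$

where $\dot\theta=d\theta/dx$. The last term is $O(s^{2-n})$, and $Y_n=\overline{I^{(n)}}+O(s^{3-n})$ for $n\le2$, both uniformly in $\varphi$. Letting $s\to0$ for $n=0$ and $n=1$ proves Eq.9.

### B. Beyond quadratic response

We write $\langle\cdots\rangle_p=\int_0^1dp\,(\cdots)$. Let $\eta\le s\le1$, and let $F(g)$ be a smooth function with $|F|+g|dF/dg|\le C$ that is supported in $[s_0,s]$, where $s_0=0$ or $s_0=s/4$. Then

$$\overline{F(g)K_n}=-C_{n+1}\int_0^\infty dg\,g^2F(g)\langle r_n\rangle_p+O\left(\int_{s_0}^s\frac{g^{2+\kappa}\,dg}{(\eta+g)^n}\right)\ . \tag{31}$$

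To see this, first replace $K_n$ by $-v^{n+1}r_n$. On a shell $u/2<\xi\le u$, Eqs.23 and 24 bound the average of the right-hand side of Eq.20 by $Cu^{-n}(u^{3+1/2}+u^{3+\kappa})$. The sum over dyadic shells is within the stated error. Next expand $r_n$ in powers of $p$, and integrate by parts against Eq.23, using Eq.21. This gives the main term and an error of the same size.

For $n\ge4$ we choose $F=1-\theta(g)$ and $s=1$. The error in Eq.31 is $O(\eta^{3-n+\kappa})$, and the region $g\ge\frac12$ contributes only $O(1)$ to the average and to the integral. This proves Eq.12 with $W_n=-\int_0^\infty dg\,g^2\langle r_n\rangle_p$.

The case $n=3$ is marginal, because each dyadic range of gaps could contribute a term of order unity. However, Eq.22 gives $\langle r_3(0)\rangle_p=0$. By Eq.31 with $\eta=0$, we therefore have $Y_3(s)-Y_3(s_1)=O(s^\kappa)$ for $s/2\le s_1\le s$. Thus $Y_3(s)$ converges uniformly as $s\to0$, with error $O(s^\kappa)$.

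Its limit is *not* the third derivative of $\overline I$, since for $n=2$ the last term in Eq.30 stays finite. The argument that led to Eq.31, together with Eq.22, gives

$$\frac1s\,\overline{\dot\theta(g/s)\,v\zeta\,I''}=-\frac32C_4\langle\zeta^2(1-\zeta^2)\rangle_p\int_0^\infty dx\,\dot\theta(x)+O(s^\kappa)=-\frac{C_4}5+O(s^\kappa)\ . \tag{32}$$

Hence $\partial Y_2/\partial\varphi$ converges uniformly. It follows that $\overline I$ is three times differentiable, and that

$$Y_3(s)=\frac{\partial^3\overline I}{\partial\varphi^3}+\frac{C_4}5+O(s^\kappa)\ . \tag{33}$$

We now split $\overline{K_3}$ with the cutoff $\theta(g/s)$. By Eqs.18 and 23, $\overline{\theta K_3}=Y_3(s)+O(\eta/s)$. To $\overline{(1-\theta)K_3}$ we apply Eq.31. The cutoff can be removed from the resulting integral at the cost of $O(\eta/s)$, by Eq.21 and $\langle r_3(0)\rangle_p=0$. We conclude that

$$\overline{K_3}=\frac{\partial^3\overline I}{\partial\varphi^3}+C_4\left[\frac15-\int_0^\infty dg\,g^2\langle r_3\rangle_p\right]+O(s^\kappa+\eta/s)\ . \tag{34}$$

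The choice $s=\sqrt\eta$ proves Eq.10. For all $n\ge3$ we have thus found

$$W_n=\frac{\delta_{n,3}}5-\int_0^\infty dg\,g^2\langle r_n\rangle_p\ . \tag{35}$$

Note that for $n\ge3$ Eq.5 cannot even be averaged directly if the $C_m$ are positive. Indeed, Eq.17 gives $|I^{(n)}|\ge cg^n|I^{(n)}|^2$ for $g\le1$. By Eqs.20, 23 and 24, every sufficiently small shell $s/2<g\le s$ then contributes at least $cs^{3-n}$ to $\overline{|I^{(n)}|}$. This average is therefore infinite, for even as well as odd $n\ge3$.

### C. The universal functions

Put $q=1-p$ and $\Pi=|\!\uparrow\rangle\langle\uparrow\!|$, and measure energies from the lower level. Let $\sqrt p\,u_S$ be the coefficient of $\prod_{j\in S}a_je^{-i\omega_jt}$ in $\langle\uparrow\!|\psi(t)\rangle$. Because the perturbation has rank one, the Schrödinger equation reduces to

$$u_S=G(\omega_S)\sum_{j\in S}u_{S\setminus\{j\}}\ ,\qquad u_\emptyset=1\ ,\qquad G(\omega)=\frac p\omega+\frac q{\omega-g}\ . \tag{36}$$

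The adjoint amplitude obeys the same recursion with all frequencies reversed. Multiplying the two amplitudes and defining $\omega_0=-\Omega$, we obtain

$$r_n=p\sum_{\pi}\prod_{k=1}^nG(\omega_{\pi(0)}+\dots+\omega_{\pi(k-1)})\ , \tag{37}$$

where $\pi$ runs over the permutations of $\{0,\dots,n\}$.

There are two useful symmetries. Replacing $\Pi$ by $1-\Pi$ reverses the sign of the perturbation up to a constant, so $r_n(p)=(-1)^{n+1}r_n(1-p)$. Hence $W_n=0$ for even $n$, in analogy with Furry's theorem. Reversing the permutations in Eq.37 shows that $r_n(-g)=(-1)^nr_n(g)$.

For odd $n\ge3$, $g^2\langle r_n\rangle_p$ is therefore an odd rational function of $g$, with simple poles at $\pm\omega_S$ for non-empty $S\subset\{1,\dots,n\}$. It is integrable at infinity, so its residues $c_S$ at $g=\omega_S$ add up to zero. The pole at $\omega_S$ comes from the permutations that list the elements of $S$ first. Define

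$$\mathcal A(\nu_1,\dots,\nu_k)=\sum_{\pi}\prod_{l=1}^{k-1}G(\nu_{\pi(1)}+\dots+\nu_{\pi(l)})\Big|_{g=\nu_1+\dots+\nu_k}\ . \tag{38}$$

Then the residue factorizes as

$$c_S=-\omega_S^2\,\Big\langle pq\ \mathcal A\big(\{\omega_j\}_{j\in S}\big)\,\mathcal A\big(\{-\omega_j\}_{j\in\{0,\dots,n\}\setminus S}\big)\Big\rangle_p\ . \tag{39}$$

Integrating the partial fractions $2gc_S/(g^2-\omega_S^2)$ and using $\sum_Sc_S=0$, we finally obtain for odd $n\ge3$

$$W_n=\frac{\delta_{n,3}}5+2\sum_{S\ne\emptyset}c_S\ln\omega_S\ . \tag{40}$$

For $n=3$ we need $\mathcal A(\nu_1)=1$ and

$$\mathcal A(\nu_1,\nu_2)=\frac{(p-q)\,\nu_{12}}{\nu_1\nu_2}\ ,\qquad \mathcal A(\nu_1,\nu_2,\nu_3)=(\nu_1+\nu_2+\nu_3)\left[\frac{(p-q)^2}{\nu_1\nu_2\nu_3}-\frac{4pq}{\nu_{12}\nu_{13}\nu_{23}}\right]\ . \tag{41}$$

Since $\langle pq(p-q)^2\rangle_p=\langle p^2q^2\rangle_p=\frac1{30}$, the residues are

$$\begin{aligned}c_{\{1\}}&=-\frac{\omega_1^3}{30}\left[\frac1{\omega_2\omega_3\Omega}+\frac4{\omega_{12}\omega_{13}\omega_{23}}\right]\ ,\qquad c_{\{1,2\}}=\frac{\omega_{12}^4}{30\,\omega_1\omega_2\omega_3\Omega}\ ,\\ c_{\{1,2,3\}}&=-\frac{\Omega^3}{30}\left[\frac1{\omega_1\omega_2\omega_3}-\frac4{\omega_{12}\omega_{13}\omega_{23}}\right]\ .\end{aligned} \tag{42}$$

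This proves Eq.11. Two special values are

$$W_3(\omega,\omega,\omega)=\frac{6+32\ln2-27\ln3}{30}\approx-0.049\ ,\qquad\lim_{\omega_3\to0}W_3=0\ . \tag{43}$$

Hence, if $C_4>0$, the average cubic response has *no unique static limit*. Both values also provide checks on the constant $\frac15$ in Eq.32. The first contains the same combination as the third harmonic conductivity of an undoped Dirac cone, Eq.46 of Ref. [13]. The second is expected because a static third field merely shifts $\varphi$ in Eq.9.

To see that $W_n$ does not vanish for any odd $n$, set all $\omega_j=1$ in the rational function $c_{\{1,\dots,n\}}$. Then $G(k)=(pn-k)/[k(n-k)]$, and the substitution $u=pn$ gives

$$c_{\{1,\dots,n\}}=\frac1{(n-1)!}\int_0^ndu\,w(u)\ ,\qquad w(u)=u(u-1)\cdots(u-n)\ . \tag{44}$$

This integral is familiar from Newton-Cotes quadrature. It equals $-(A_0-A_1+\dots+A_{n-1})$, where $A_l=\int_l^{l+1}|w|\,du=A_{n-1-l}$. Because $|w(u+1)/w(u)|=(u+1)/(n-u)<1$ for $0<u<(n-1)/2$, the $A_l$ decrease strictly towards the middle. Pairing the terms from both ends shows that the integral is negative.

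Analytic continuation of Eq.40 around a generic point of the hyperplane $\Omega=0$ changes $W_n$ by $4\pi i\,c_{\{1,\dots,n\}}$, which is not identically zero. Thus the analytic function $W_n$ is non-zero almost everywhere. This completes the proof of (b).

### D. Finite amplitude

Let $\tau=\eta t$, and let $\mathcal P_0(\tau)$ be the equilibrium projector at flux $f(\tau)$. Nenciu [20] has shown that, as long as the gap is open, the equations

$$[H,\mathcal P_{k+1}]=i\partial_\tau\mathcal P_k\ ,\qquad\mathcal P_k=\sum_{j=0}^k\mathcal P_j\mathcal P_{k-j} \tag{45}$$

have a unique solution. For $k\ge1$ it vanishes at $\tau=0$, where all derivatives of $H$ vanish.

As in Sec.II, the first equation fixes the blocks between occupied and empty states, and the second fixes the rest. The inverse of the commutator on these blocks is an integral over two resolvents along a vertical line through the middle of the gap. It costs a factor $C/\hat g$, and so does each derivative of a resolvent or of $\mathcal P_0$. By induction, $\|\partial_\tau^l\mathcal P_k\|\le C\hat g^{-2k-l}$.

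The sum $\mathcal P=\mathcal P_0+\eta\mathcal P_1+\eta^2\mathcal P_2$ satisfies $i\eta\partial_\tau\mathcal P-[H,\mathcal P]=i\eta^3\partial_\tau\mathcal P_2$. Since the evolution is unitary,

$$\|P_{dy}-\mathcal P_0\|\le C\left[\frac\eta{\hat g(\tau)^2}+\frac{\eta^2}{\hat g(\tau)^4}+\eta^2\int_0^1\frac{d\tau'}{\hat g(\tau')^5}\right]\ . \tag{46}$$

The gap is Lipschitz continuous in $\varphi$, uniformly in $U$. Applying Eq.23 at $O(1/s)$ equally spaced fluxes, we see that the probability for $g\le s$ somewhere in $\mathcal J$ is $O(s^2)$. For these rings we use only that the current is bounded. For the other rings, Eq.23 bounds the average of Eq.46 by $C(\eta+\eta^2/s^2)$. The choice $s=\sqrt\eta$ proves Eq.13.

The rate $\eta$ is the one suggested by Wilkinson's Landau-Zener argument [11]. There is no conflict with Eq.12, because the terms of the amplitude expansion scale as $\eta^3(a/\eta)^n$, so the expansion is not uniform in the static limit.

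# V. DEPENDENCE ON THE NUMBER OF CHANNELS

It remains to prove (d). We assume $2\varphi\notin\mathbb Z$, and unroll the ring by setting $\tilde\psi_x=e^{2\pi i\varphi x/L}\psi_x$ for all integers $x$. An eigenvector of energy $E$ then solves a *real* recursion with a twisted boundary condition,

$$T_x\tilde\psi_{x+1}+(h_x+U_x-E)\tilde\psi_x+T_{x-1}^T\tilde\psi_{x-1}=0\ ,\qquad\tilde\psi_{x+L}=e^{2\pi i\varphi}\tilde\psi_x\ . \tag{47}$$

Thus $e^{2\pi i\varphi}$ is an eigenvalue of the real $2M\times2M$ transfer matrix around the ring.

### A. One channel

For $M=1$, a degeneracy would make the real transfer matrix equal to $e^{2\pi i\varphi}$ times the unit matrix, which is impossible. By (i), $1/g$ is then bounded by a polynomial in $|U|$, uniformly on compact flux intervals that avoid $2\varphi\in\mathbb Z$. Eq.17 and dominated convergence allow us to exchange the average with the static limit and with all flux derivatives. Hence Eq.9 holds for every $n$.

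### B. Regularity for several channels

Regularity is a transversality condition of the type introduced by Arnold and studied by Colin de Verdière [21]. Let $h$ denote the collection of all hopping amplitudes. At fixed flux, consider the set of all $(h,U,E,\psi,\chi)$ such that $\psi,\chi$ are orthonormal eigenvectors of energy $E$ with $\mathbf d(\psi)=\mathbf d(\chi)$. This set is a finite union of manifolds.

Along any tangent vector, $\langle\psi|\delta H|\psi\rangle=\delta E=\langle\chi|\delta H|\chi\rangle$. In the difference $\delta U$ drops out. With $X_{xy}=\tilde\psi_x\tilde\psi_y^\dagger-\tilde\chi_x\tilde\chi_y^\dagger$, we are left with

$$\sum_{x=0}^{L-1}\mathrm{tr}\left[\delta h_x\,\mathrm{Re}X_{xx}+2\,\delta T_x\,\mathrm{Re}X_{x+1,x}\right]=0\ . \tag{48}$$

This is always a non-trivial condition on $\delta h$. Otherwise, since the diagonal of $X_{xx}$ vanishes by assumption, we would have $\mathrm{Re}X_{xx}=\mathrm{Re}X_{x+1,x}=0$ for all $x$. For fixed $y$, the matrix $\mathrm{Re}X_{xy}$ solves the real recursion in $x$. It would vanish on two consecutive slices, and hence everywhere. But $X_{x+L,y}=e^{2\pi i\varphi}X_{xy}$, so the imaginary part would vanish as well. This is impossible for orthonormal $\psi,\chi$.

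The projection of our manifolds onto the space of hoppings therefore has no point with surjective differential. By Sard's theorem its image has measure zero. Hence almost every pair $(h,\varphi)$ is regular.

### C. Positivity of the coefficients

By Eq.29, all $C_m$ are positive at a regular flux if there is one $U$ with $g=0$, $\tilde g>0$ and $v\ne0$.

We first construct a point with $g=0$ and $\tilde g>0$, assuming that all entries of the $T_x$ are non-zero. Single out the first site of slice $0$ and the first site of slice $2$. On all other sites put $U_r=1/(\lambda\gamma_r)$, with real $\gamma_r\ne0$ and small $\lambda>0$. Let $\Gamma_x$ be the diagonal matrix of the $\gamma_r$ in slice $x$.

Eliminating these other sites at $E=0$ gives a $2\times2$ Schur complement. Its off-diagonal element is a convergent sum over paths, with a factor $-\lambda\gamma_r$ for each intermediate site. Sorting the paths by winding number, this element is

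$$e^{4\pi i\varphi/L}\left[t_0+e^{-2\pi i\varphi}t_{-1}+O(\lambda^{L+1})\right]\ , \tag{49}$$

with real amplitudes

$$\begin{aligned}t_0&=-\lambda\left[(T_0\Gamma_1T_1)_{11}+O(\lambda)\right]\ ,\\ t_{-1}&=(-\lambda)^{L-3}\left[(T_2\Gamma_3T_3\cdots\Gamma_{L-1}T_{L-1})_{11}+O(\lambda)\right]\ .\end{aligned} \tag{50}$$

Because $1$ and $e^{-2\pi i\varphi}$ are linearly independent over the reals, the vanishing of Eq.49 amounts to two real equations. After division by the leading powers of $\lambda$, they reduce at $\lambda=0$ to the vanishing of the two matrix elements in Eq.50.

The first of these is a linear form in $\Gamma_1$ with non-zero coefficients. The second is such a form in $\Gamma_3$, for generic $\Gamma_4,\dots,\Gamma_{L-1}$ of any prescribed signs. A linear form with non-zero coefficients has a zero in every open orthant, except for two opposite ones. By the implicit function theorem these zeros extend to small $\lambda>0$. We then choose the two remaining potentials to cancel the diagonal of the Schur complement. As a result, $H$ has exactly two zero eigenvalues, and as many negative eigenvalues as there are negative $\gamma_r$.

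We need this number to be $N-1$. For $M\ge3$, each of the slices $1$ and $3$ admits any number of negative signs from $1$ to $M-1$. For $M=2$, the admissible numbers on each of them form one of the sets $\{1\}$ or $\{0,2\}$. The other $V-2-2M\ge2$ signs are free. In every case all totals from $2$ to $V-4$ occur, which covers $3\le N\le V-3$.

Now suppose that, for a set of $(h,\varphi)$ of positive measure, $v=0$ at all points with $g=0$ and $\tilde g>0$. This set is semialgebraic, so it contains an open set. We may shrink the open set so that it consists of regular pairs to which the above construction applies. The twofold degeneracies $(h,\varphi,U)$ above it then form a non-empty manifold $\mathcal Y$. The tangent vectors of $\mathcal Y$ are those for which $Q\,\delta H\,Q\propto Q$.

Let $\Lambda$ be a positive diagonal matrix close to unity. The transformation $H-E\to\Lambda(H-E)\Lambda$ preserves the form of Eq.1 and, by Sylvester's law of inertia, leads to another point of $\mathcal Y$. It maps the degenerate eigenvectors $\psi$ to $\Lambda^{-1}\psi$. The condition $v=0$ at the new point therefore says that $QH'Q$ is a multiple of $Q\Lambda^{-2}Q$. If $QH'Q$ were non-zero, varying $\Lambda$ would give $Q|r\rangle\langle r|Q\propto Q$ for every site $r$. These matrices have rank at most one and add up to $Q$, so this is impossible.

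Hence $QH'Q=0$ everywhere on $\mathcal Y$. Then $\partial/\partial\varphi$ is tangent to $\mathcal Y$, and the degenerate energy is constant along its flow. For fixed $h$ and $U$, one energy would be an eigenvalue on a whole interval of fluxes. This contradicts the fact that the transfer matrix has at most $2M$ eigenvalues.

We conclude that the pairs $(h,\varphi)$ with $0\le\varphi\le1$ which are not regular, or which have some $C_m=0$, lie in a semialgebraic set of measure zero. Such a set is contained in the zero set of a non-zero polynomial in $h$ and $\tan(\pi\varphi/L)$. Regard it as a polynomial in the last variable, and choose a coefficient that is not identically zero. For every $h$ at which this coefficient does not vanish, only finitely many fluxes per period are excluded. This proves (d).

# VI. CONCLUSIONS

We have shown that the agreement between dynamics and thermodynamics at constant particle number, established for individual rings in Refs. [5–8], carries over to generic multichannel ensembles in linear and quadratic order, and also for a slow sweep of finite amplitude. At cubic order it is replaced by Eq.10, and at all higher odd orders the static limit of the average is infinite for almost all frequency ratios. The reason is that near a level crossing the disorder average becomes an integral over a three-dimensional vector $\mathbf B$, which plays the role of the momentum of a Weyl fermion.

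For a diffusive ring the size of the effect can be estimated, although not proved, from random matrix theory. In the unitary regime the density of small gaps is $\pi^2g^2/3\Delta^3$, where $\Delta$ is the level spacing. Let the matrix elements of $H'$ be Gaussian and independent of $g$, with the variance $4\pi E_c\Delta$ implied by Eq.73 of Ref. [5], where $E_c$ is the Thouless energy. Then $\overline{v^4}=60(4\pi E_c\Delta)^2$, and

$$C_4\approx320\,\pi^4\,E_c^2/\Delta\ . \tag{51}$$

The average canonical current is only of order $\Delta$ [22]. According to this estimate, the second term in Eq.10 exceeds the thermodynamic one by a factor proportional to $(E_c/\Delta)^2$. We expect this regime to require temperatures and level widths below the driving frequency, and amplitudes with $va\ll\eta$.

The arguments of Secs.II–IV also apply to the many-body Hamiltonian of interacting spinless electrons, if $P$ is taken to be the ground state projector and $\mathbf d$ the many-body density. Results (a)–(c) therefore hold with the same functions $W_n$, provided that no two orthogonal ground states have the same density. We have not verified this condition in the presence of interactions.

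Three further questions remain open. We have not decided whether the model with strictly nearest-neighbour hopping is regular, although almost every arbitrarily small perturbation of its hopping matrices is. Our error bounds are not uniform in the size of the ring. Finally, for even $n\ge4$ we have shown that the term of order $\eta^{3-n}$ cancels, but we have not calculated the next one.
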